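\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\tT}{\mathcal{T}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tet}{Tet}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Modular products and the colored Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every product $\prod(1-q^n)^{e(n)}$ with $e$ even and periodic is a tail of the colored Jones polynomial of a knot, up to a power of $(q;q)_\infty$ and finitely many factors $1-q^n$. In particular, every irreducible character of the minimal model $\mathcal{W}_a(a,a+b)$ arises in this way. This answers a question of Huang, Jiang and Oblomkov. The Andrews--Gordon products already occur for pretzel knots.
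\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ and an integer $x\ge 0$, let $J_K(x)\in\ZZ[q^{\pm1}]$ be the Jones polynomial of $K$ colored by the $(2x+1)$-dimensional representation of $\mathfrak{sl}_2$, normalized to be $1$ on the unknot. We call $\Phi\in 1+q\ZZ[[q]]$ a {\em tail} of $K$ if, after division by suitable monomials $\pm q^n$, the $J_K(x)$ converge $q$-adically to $\Phi$ as $x$ runs through the multiples of some positive integer. Adequate knots have tails \cite{Arm}, as conjectured for alternating knots in \cite{DL}; see also \cite{GL}. The tail of the torus knot $T(2,5)$ is $(q;q)_\infty$ times the second Rogers--Ramanujan product \cite{AD}. For many alternating knots the tail is a product of theta and false theta functions of a very special kind; see \cite{OS}.

The second Rogers--Ramanujan product is the vacuum character of the minimal model $\mathcal{W}_2(2,5)$. More generally, let $a,b>1$ be coprime and put $d=a+b$. The normalized irreducible characters of $\mathcal{W}_a(a,d)$ are the products
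\begin{equation}\label{eq:char}
\frac{(q^d;q^d)_\infty^{a-1}}{(q;q)_\infty^{a-1}}\prod_{i<j}(q^{\lambda_i-\lambda_j},q^{d-\lambda_i+\lambda_j};q^d)_\infty ,
\end{equation}
where $\lambda_1>\dots>\lambda_a>\lambda_1-d$ are integers \cite{FW}. Kanade \cite{Kan} obtained the vacuum character as a large color limit of the $\mathfrak{sl}_a$ invariants of $T(a,d)$, up to a power of $(q;q)_\infty$ and finitely many factors $1-q^n$.

The singularity $X^a=Y^b$ singles out a different module, whose character is
\[
P_{a,b}(q)=\prod_{n\ge1,\ d\nmid n}(1-q^n)^{1-\min\{a,\,b,\,\dist(an,d\ZZ)\}} .
\]
For example, $P_{2,3}$ is the {\em first} Rogers--Ramanujan product. Huang, Jiang and Oblomkov \cite{HJO} conjectured that $P_{a,b}$ governs the count of finite modules over the singularity, and this was proved in \cite{HLO}. They call it the $\mathrm{ER}(a,b)$ character, and ask in \cite[Sec. 9]{HJO} whether it is a colored Jones limit for some other knot, Lie algebra or color. We show that it is, with the same kind of normalizing factor as for the vacuum. One may always use $\mathfrak{sl}_2$, and all that matters about $P_{a,b}$ is the shape of the product.

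\begin{theorem}\label{thm:main}
Let $e:\ZZ\to\ZZ$ be periodic, with $e(-n)=e(n)$. Then there are a knot $K$, an integer $k$, and a finite product $R(q)$ of factors $(1-q^n)^{\pm1}$, such that
\[
R(q)\,(q;q)_\infty^k\prod_{n\ge1}(1-q^n)^{e(n)}
\]
is a tail of $K$.
\end{theorem}

\begin{corollary}
Up to such a factor $R(q)(q;q)_\infty^k$, each of the characters \eqref{eq:char}, and in particular $P_{a,b}$, is a tail of a knot.
\end{corollary}

When $a=2$ the knots are simple and the factor $R$ is absent.

\begin{proposition}\label{prop:AG}
Let $d\ge3$ be odd, let $r$ be odd and sufficiently large, and let $K$ be the pretzel knot $P(-r,d,2)$. Fix $0<i<d$. As $x\to\infty$ with $2x+1\equiv i \pmod d$, the polynomials $J_K(x)$ converge, up to signed monomials, to $(q^i,q^{d-i},q^d;q^d)_\infty$.
\end{proposition}

Tails multiply under connected sum, so it is not hard to produce products of theta functions. The difficulty in Theorem \ref{thm:main} is that each theta function of modulus $d$ carries a factor $(q^d;q^d)_\infty$, and \eqref{eq:char} has too few of these once $a\ge3$. We cannot divide tails. Instead we write the required quotients as polynomials in theta functions, and construct knots which {\em add} tails. There are three steps.

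\begin{itemize}
\item In Section \ref{sec:pretzel} we show that a pretzel satellite of $K$ computes a Gaussian average of $J_K$. This gives theta functions whose argument moves with the color. Since theta functions have zeros, it also gives knots whose invariants are small outside one residue class of colors.
\item In Section \ref{sec:tet} we study satellites built on the tetrahedron. Their invariants reduce to a sum over $i\ge0$ of terms involving $J_{K_1}(x-i)J_{K_2}(x+i)$.
\item In Section \ref{sec:sum} we use this sum twice: first to round the color to a chosen residue class, and then to add the contributions of a block of consecutive colors. Rounding lets different factors read different digits of $i$.
\end{itemize}

The theorem is deduced in Section \ref{sec:prod}.

Our starting point is the method used by Lee and van der Veen \cite{LV1} to find the degree of $J_K$ for pretzel knots, by locating the extreme terms of a fusion formula; see also \cite{GLV}. They observed in \cite{LV2} that these terms can cancel along a residue class of colors. Here we follow the whole series near the extreme terms, and make use of the cancellation. We also use the familiar principle that a long twist region behaves like a Jones--Wenzl projector ({\it cf.} \cite{Roz}), in a form proved below.

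The knots in Theorem \ref{thm:main} are large iterated satellites, and we make no attempt to minimize $k$ or $R$. We do not know whether one can always take $R=1$.

\vspace{2mm}\noindent{\bf Conventions.}
We write $E_n=(q^n;q^n)_\infty$ and $E=E_1$, and
\[
T(m)=m(m+1)/2,\qquad \tau(m)=(-1)^mq^{T(m)},\qquad w(i)=q^{i^2}/(q;q)_{2i}.
\]
The Legendre symbol modulo $3$ is denoted by $\chi$. All series lie in $\bigcup_n\ZZ((q^{1/n}))$. The lowest exponent in $f$ is $\val f$, and $O(q^c)$ stands for a series with $\val\ge c$. Knots are framed; changing the framing multiplies $J_K(x)$ by a power of $q^{x(x+1)}$. Finally, $\Lambda$ is the group of polynomials
\[
\lambda(x)=\kappa\, x(x+1)+2\ell x,\qquad \kappa,\ell\in\ZZ .
\]
Note that $\Lambda+\ZZ$ is stable under $x\mapsto x+1$, and that $2T(2x)\in\Lambda$ but $T(2x)\notin\Lambda$.

\section{State sums}\label{sec:state}

\subsection{Models}
We will need to keep track of all residue classes of colors at once.

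\begin{definition}
A {\em model} is a triple $(\alpha,\beta,\Phi)$, where $\alpha\in\QQ$, the function $\beta:\ZZ\to\QQ$ is periodic, and $\Phi$ is a periodic function on $\ZZ$ whose values are series. We write it as
\[
F(x)=q^{\alpha x^2+\beta(x)x}\,\Phi(x),
\]
and call $\alpha$ its {\em slope}, $\Phi$ its {\em profile}, and $\osc F=\max\beta-\min\beta$ its {\em oscillation}. We write $J_K\approx F$ if, for some $\epsilon>0$ and all large $x$,
\[
J_K(x)=q^{\alpha x^2+\beta(x)x}\left(\Phi(x)+O(q^{\epsilon x})\right).
\]
\end{definition}

The profile may vanish on some residue classes; $\beta$ is part of the data there too. Models can be multiplied, compatibly with connected sum. If $\delta:\ZZ\to\ZZ$ is periodic, then expanding the exponent makes $F(x+\delta(x))$ a model. If $J_K\approx F$, then
\begin{equation}\label{eq:lower}
\val J_K(x)\ge\alpha x^2+\beta(x)x-O(1)\qquad\text{for all }x\ge0 .
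\end{equation}

\subsection{Fusion}
We recall the formulas of skein theory that we need from \cite{KL,MV}, with $q=A^{-4}$. Let $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$, so that
\begin{equation}\label{eq:fact}
[n]!=q^{-n(n-1)/4}\,(q;q)_n/(1-q)^n .
\end{equation}
The theta net evaluates to
\[
\Theta(i+j,j+k,k+i)=(-1)^{i+j+k}\frac{[i+j+k+1]!\,[i]!\,[j]!\,[k]!}{[i+j]!\,[j+k]!\,[k+i]!}.
\]
For a tetrahedral net with colors $c_1,\dots,c_6$, let $A_1,\dots,A_4$ be the half sums of the colors at the vertices and $B_1,B_2,B_3$ the half sums along the quadrilaterals. It evaluates to
\begin{equation}\label{eq:Tet}
\Tet=\frac{\prod_{i,j}[B_j-A_i]!}{\prod_k[c_k]!}\sum_{\max A_i\le z\le\min B_j}\frac{(-1)^z[z+1]!}{\prod_i[z-A_i]!\prod_j[B_j-z]!}.
\end{equation}

Let $\Gamma$ be the planar theta graph or the planar tetrahedron. Thicken $\Gamma$ to a surface, put $n_e$ half twists in the band of each edge $e$, and tie this band into a framed knot $K_e$. Suppose that the boundary of the resulting surface is a knot $K$, and put $N=2x$. A {\em state} $m$ assigns to each edge an integer $0\le m_e\le N$, so that the triangle inequalities hold at each vertex. Fuse the two strands of each band into one of color $2m_e$, and contract the triangle formed at each vertex. For a suitable framing of $K$ this gives
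\begin{equation}\label{eq:state}
J_K(x)=\sum_m W(x,m)\prod_e\tau(m_e)^{n_e}J_{K_e}(m_e),\qquad
W=\frac{\langle\Gamma,2m\rangle}{[N+1]}\prod_e\varepsilon(m_e)\prod_v\nu_v .
\end{equation}
This formula fixes our sign convention for half twists. Here $\langle\Gamma,2m\rangle$ is the value of the net $\Gamma$, and
\[
\varepsilon(m)=\frac{[2m+1]}{\Theta(N,N,2m)}=\frac{(-1)^m[2m+1]!\,[N]!^2}{[N+m+1]!\,[N-m]!\,[m]!^2}.
\]
At a vertex with labels $a,b,c$, the factor is $\nu(a,b,c)=\Tet/\Theta(2a,2b,2c)$, where the tetrahedron has colors $2a,2b,2c$ at one vertex and $N$ on the opposite triangle. If $a=N$, the sum \eqref{eq:Tet} has the single term $z=N+b+c$. We find
\begin{equation}\label{eq:top}
\varepsilon(N)=1,\qquad \nu(N,b,c)=\frac{[b]!\,[c]!}{[N]!\,[b+c-N]!}.
\end{equation}

\begin{example}
Fusing the two strands of a trefoil gives $J(x)=\sum_{m=0}^{2x}\tau(m)^{-3}[2m+1]/[2x+1]$. The term $m=2x$ dominates, so $J\approx q^{-6x^2-4x}$. After changing the framing we obtain a knot with $J\approx q^{2x}$. We call it the {\em linear knot}.
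\end{example}

\subsection{Long twist regions}

\begin{lemma}\label{lem:val}
There are a constant $C$ and a function $Q(x,m)$, homogeneous of degree two, both depending only on $\Gamma$, such that for all $x\ge1$ and all states
\[
\val W(x,m)\ge Q(x,m)-Cx,\qquad |Q(x,m)-Q(x,m')|\le Cx\sum_e|m_e-m'_e| .
\]
If each sum \eqref{eq:Tet} occurring in $W(x,m)$ has only one term, then also $\val W\le Q+Cx$.
\end{lemma}

\begin{proof}
Every factorial $[n]!$ in $W$ has valuation $-n^2/4+O(x)$. Up to $O(x)$, the summand of \eqref{eq:Tet} therefore has valuation
\[
\tfrac14\Big(\sum_i(z-A_i)^2+\sum_j(B_j-z)^2-z^2\Big).
\]
Since $\sum A_i=\sum B_j$, the derivative in $z$ is $3z-\sum B_j$, which is nonpositive on the range of summation. Define $Q$ by replacing each sum by its term $z=\min B_j$, and adding the quantities $\mp n^2/4$ over all factorials. Then $Q$ is continuous and piecewise quadratic on the convex cone of real states, and all the claims follow.
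\end{proof}

We now {\em distinguish} one edge of the theta graph, and the three edges at one vertex of the tetrahedron. Each of the $p$ distinguished bands will be unknotted, with $-r$ half twists. A state is a {\em top state} if all distinguished edges have label $N$. On the other edges suppose that $J_{K_e}$ has a model of slope $\alpha_e$, and put
\[
\widetilde Q(x,m)=Q(x,m)+\sum_{e\text{ not distinguished}}(\alpha_e+n_e/2)\,m_e^2 .
\]

\begin{lemma}\label{lem:twist}
Suppose that $\widetilde Q(x,m)\ge\alpha x^2$ for all top states, and let $B$ be given. If $r$ is large enough, then the other states contribute $O(q^{\alpha x^2+Bx-prT(N)})$ to \eqref{eq:state}.
\end{lemma}

\begin{proof}
Let $s\ge1$ be the sum of $N-m_e$ over the distinguished edges. Then $m'_e=\min(N,m_e+s)$ is a top state. By Lemma \ref{lem:val}, $\widetilde Q(x,m)\ge\alpha x^2-C_1xs$, with $C_1$ independent of $r$. Moreover $T(N)-T(m_e)\ge x(N-m_e)$. By Lemma \ref{lem:val} and \eqref{eq:lower}, the term of $m$ has valuation at least
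\[
\alpha x^2-prT(N)+(r-C_1)xs-C_2x,
\]
where $C_2$ is also independent of $r$.
\end{proof}

\section{Pretzel satellites}\label{sec:pretzel}

\subsection{Gaussian averages}
Let $\Gamma$ be the theta graph. Give its bands $-r$, $s+1$ and $t+1$ half twists, and tie the second one into a knot $K$. The boundary is a knot $K'$ when at most one of the three twisting numbers is even. Accordingly we assume that $s$ and $t$ are not both odd, and that $r$ is odd unless both are even.

\begin{proposition}\label{prop:pretzel}
Suppose that $J_K\approx F$, where $F$ has slope $\alpha$ and oscillation zero, and that $t>0$ and $s+2\alpha>0$. Then for large $r$,
\[
J_{K'}(x)\approx q^{(1-r)T(2x)}\sum_{b\in\ZZ}(-1)^{(s+t)b}q^{sT(b)+tT(2x-b)}F(b).
\]
\end{proposition}

The right hand side is made into a model, of oscillation zero, by completing the square in $b$. Its profile is periodic because the center of the Gaussian is an affine function of $x$ with rational coefficients.

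\begin{proof}
Consider a top state $(N,b,c)$, and put $k=b+c-N\ge0$. By \eqref{eq:top},
\[
W=\frac{[2b+1][2c+1]}{[N+1]}\cdot\frac{[N]!^2\,[N+b-c]!\,[N+c-b]!\,[N+b+c+1]!}{[N+b+1]!\,[N+c+1]!\,[N-b]!\,[N-c]!\,[2N]!\,[k]!}.
\]
From \eqref{eq:fact} we get $\val W=(N-b)(N-c)-k$. When $k=0$ we get, more precisely, $W=q^{bc}(1+O(q^{\min(b,c)}))$. It follows that
\[
\val\left(W\tau(b)^{s+1}\tau(c)^{t+1}\right)=sT(b)+tT(c)+T(N)+k(k-1)/2 .
\]

Let $f(b,c)=sT(b)+tT(c)+\alpha b^2+\beta b$, where $\beta$ is the linear coefficient of $F$. The quadratic part of $f$ is positive definite. Its real minimum on the line $b+c=N+k$ is thus a quadratic polynomial in $N+k$ with positive leading coefficient. Hence, relative to the claimed model, the top states with $k\ge1$ contribute $O(q^{\epsilon x})$. For the same reason, $\widetilde Q$ is bounded below on top states by its real minimum on the line $k=0$. So Lemma \ref{lem:twist} disposes of the states which are not top.

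On the line $k=0$, the minimum of $f$ is at $b=\kappa N+O(1)$, where $\kappa=t/(s+t+2\alpha)$ lies strictly between $0$ and $1$. Terms at distance at least $\epsilon x$ from this point are negligible on both sides. In the remaining terms $b$ and $c$ are at least a fixed multiple of $x$, so we may replace $W$ by $q^{bc}$ and $J_K(b)$ by $F(b)$.
\end{proof}

\subsection{Theta functions}
Let $s,t>0$, and take for $K$ a connected sum of $\ell\ge0$ linear knots. Put $M=s+t$ and $j=s+2\ell$. The sum in Proposition \ref{prop:pretzel} becomes
\begin{equation}\label{eq:theta0}
q^{tT(2x)}\sum_{b\in\ZZ}(-1)^{Mb}q^{Mb(b-1)/2+(j-2tx)b}.
\end{equation}
Completing the square, we obtain, for a constant $\gamma$,
\begin{equation}\label{eq:theta}
J_{K'}(x)\approx q^{\gamma+(1-r)T(2x)+\frac{2t}{M}(sx^2+jx)}\sum_{b\in\ZZ}(-1)^{Mb}q^{\frac M2\left(b-\frac12+\frac{j-2tx}{M}\right)^2}.
\end{equation}
Here $j$ may be any integer with $j\ge s$ and $j\equiv s\pmod 2$.

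\begin{proof}[Proof of Proposition \ref{prop:AG}]
Take $s=d-1$, $t=1$ and $\ell=0$ in \eqref{eq:theta0}, and apply Jacobi's identity
\begin{equation}\label{eq:jacobi}
f_{j,d}:=\sum_{b\in\ZZ}(-1)^bq^{db(b-1)/2+jb}=(q^j,q^{d-j},q^d;q^d)_\infty .
\end{equation}
We get $f_{d-1-2x,\,d}$, which is a signed monomial times $f_{d-i,d}=f_{i,d}$.
\end{proof}

The case $s=2$, $t=1$ will be used repeatedly. By the pentagonal number theorem, for each even $j\ge2$ it gives a knot with
\begin{equation}\label{eq:legendre}
J(x)\approx E\,q^{\gamma'+(1-r)T(2x)+\frac23(2x^2+jx)}\,\chi(j/2-x).
\end{equation}

\subsection{Selectors}
Let $\uU$ be the multiplicative group generated by $E$, the monomials $\pm q^\gamma$ with $\gamma\in\QQ$, and the $1-q^n$ with $n\ge1$. Let $\uU'$ be generated by $\uU$ and the $E_{2^h}$. Until the end of Section \ref{sec:sum} we work in one of two settings:
\begin{enumerate}
\item[(I)] $\vV=\uU$, and the only {\em modulus} is $P=3$;
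\item[(II)] $\vV=\uU'$, and a {\em modulus} is any power $P$ of $2$.
\end{enumerate}

\begin{definition}
A model $F$ is {\em realizable} if $J_K\approx Uq^{\lambda}F$ for some knot $K$, some $U\in\vV$ and some $\lambda\in\Lambda$.
\end{definition}

Products of realizable models are realizable. If $F$ is realizable, then by changing the framing and adding linear knots we may take $\lambda=\kappa x(x+1)+2\ell x$, with any $\kappa$ and any sufficiently large $\ell$. Cubing \eqref{eq:legendre} shows that $\chi(x-c)$ is realizable for every $c$, in both settings.

\begin{lemma}\label{lem:selector}
Let $P$ be a modulus, let $c\in\ZZ$, and let $B$ be a positive integer. Let $S$ be the model of slope zero with $(\beta,\Phi)=(0,1)$ on the class of $c$ modulo $P$, and $(\beta,\Phi)=(B,0)$ elsewhere. Then $S$ is realizable.
\end{lemma}

\begin{proof}
It is enough to find a knot with a model of oscillation zero whose profile is $\pm U$ on the class of $c$, for a fixed $U\in\vV$, and zero elsewhere. Indeed, take the connected sum of $n$ copies, with $n$ even, large and sufficiently divisible. Its exponent lies in $\Lambda$, its profile on the class of $c$ is $U^n$, and off this class the error term is $O(q^{n\epsilon x})$ with $n\epsilon>B$.

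For $P=3$, the sum of two knots \eqref{eq:legendre} will do.

For setting (II), let $e\ge4$ be a power of $2$. Choose an odd $n>0$ with $2n\equiv e\pmod3$. Let $K$ be the connected sum of $\ell$ linear knots and $n$ copies of \eqref{eq:legendre} with $j=6$. Then $K$ has profile $U\chi(b)$ with $U\in\uU$. For a suitable framing its exponent is $\frac{4n}3b^2+2\ell'b$, where $\ell'$ can be any large integer. Apply Proposition \ref{prop:pretzel} with $t=2$ and $s=\frac43(e-2n)-2$. The part of the exponent which depends on $b$ is
\[
\tfrac{2e}3b^2+(s/2-1+2\ell'-4x)b .
\]
As $s/2-1$ is even, we can make $s/2-1+2\ell'=4c'$, with $c'$ in any given class modulo $e$. Up to a factor in $\uU$, the profile of the new knot is then $G(3(x-c')/e)$, where
\[
G(z)=\sum_{b\in\ZZ}\chi(b)\,q^{\frac{2e}3(b-z)^2}.
\]
The function $G$ is odd and has period $3$, so it vanishes on $\frac32\ZZ$. Putting $y=4b-3$, we have
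\[
G(3/4)=\sum_{y\equiv1\ (4)}\chi(y)\,q^{ey^2/24}=q^{e/24}E_e .
\]
Thus $G(3(x-c')/e)$ is zero when $x\equiv c'$ modulo $e/2$, and is $\pm q^{e/24}E_e$ when $x\equiv c'+e/4$ modulo $e/2$. Now take the connected sum of these knots for $e=2^{h+2}$ and $c'\equiv c+2^h$, over all $h\ge0$ with $2^h<P$.
\end{proof}

\section{Tetrahedral satellites}\label{sec:tet}

\begin{proposition}\label{prop:tet}
There is an absolute constant $c_0>0$ with the following property. Suppose that $J_{K_1}\approx F_1$ and $J_{K_2}\approx F_2$, where $F_j=(\alpha_j,\beta_j,\Phi_j)$, and that
\[
\alpha_2-\alpha_1\ge c_0,\qquad\alpha_1\ge c_0+\osc F_1+\osc F_2 .
\]
Let $I(x)$ be the set of integers $i\ge0$ which minimize
\[
\mu_x(i)=\beta_1(x-i)+\beta_2(x+i)+2(\alpha_2-\alpha_1)i .
\]
Then there are a knot $K$ and a polynomial $\lambda\in\Lambda$ such that
\[
J_K(x)\approx E\,q^{\lambda(x)}\sum_{i\in I(x)}w(i)\,F_1(x-i)\,F_2(x+i).
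\]
\end{proposition}

The sum is regarded as a model with slope $\alpha_1+\alpha_2$ and with $\beta(x)=\min_i\mu_x(i)$.

\begin{proof}
Let $\Gamma$ be the tetrahedron. Give each distinguished band $-r$ half twists, with $r$ even, and give each band of the opposite triangle one half twist. Abstractly this surface is a disc with three twisted bands whose ends do not interlace. Its boundary is therefore a knot $K$.

Tie the first band of the triangle into $K_1$. Write $K_2$ as the connected sum of a reframed copy of itself and a framed unknot, and tie the second and third bands into these. Let $b_1,b_2,b_3$ be the labels of the triangle, and $\sigma_j$ the coefficient of $b_j^2$ in $\widetilde Q-Q$. Then
\[
\sigma_1=\alpha_1+\tfrac12,\qquad\sigma_2+\sigma_3=\alpha_2+1,
\]
and we divide the framing so that $|\sigma_2-\sigma_3|\le1$.

For a top state put $k_1=b_2+b_3-N$, and define $k_2,k_3$ cyclically. These numbers are nonnegative. For the net $\langle\Gamma,2m\rangle$, the $A_i$ are $3N$ and the $2N+k_j$, and the $B_j$ are the $3N+k_j$. If some $k_j$ is zero, then \eqref{eq:Tet} has the single term $z=3N$, and with \eqref{eq:top} we get
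\[
W=\frac{[3N+1]!\,[N]!^6}{[N+1]\,[2N]!^3}\ \prod_{j\ne l}[N+b_j-b_l]!\ \prod_{j=1}^3\frac{(-1)^{b_j}[2b_j+1]}{[N+b_j+1]!\,[N-b_j]!\,[k_j]!\,[N-k_j]!}.
\]

The top states with $k_2=k_3=0$ form the ray $(b_1,b_2,b_3)=(x-i,x+i,x+i)$, where $0\le i\le x$ and $k_1=2i$. On this ray, \eqref{eq:fact} gives
\[
W=q^{2x^2}\,\tau(x+i)^{-1}\left(\frac{E}{(q;q)_{2i}}+O(q^{x-i})\right).
\]
Since $\tau(x-i)\tau(x+i)=q^{x^2+x+i^2}$, the corresponding term of \eqref{eq:state} is
\[
q^{\lambda(x)}\left(E\,w(i)+O(q^{x-i+i^2})\right)J_{K_1}(x-i)\,J_{K_2}(x+i),
\]
where $\lambda(x)=3x^2+x-3rT(2x)\in\Lambda$. Put $h(x)=\lambda(x)+(\alpha_1+\alpha_2)x^2$. By \eqref{eq:lower}, this term has valuation at least
\[
h(x)+\mu_x(i)x+(\alpha_1+\alpha_2+1)i^2-O(i+1).
\]
So the terms with $i\in I(x)$ give the claimed model, and the rest of the ray is negligible. It remains to show that all other states have valuation at least $h(x)+(\max\beta_1+\max\beta_2+1)x$ for large $x$.

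Consider any top state. We have $b_1-x=(k_2+k_3-k_1)/2$, and cyclically. Using $b_j^2\ge x^2+2x(b_j-x)$ and writing $\sigma=\sigma_1+\sigma_2+\sigma_3$, we obtain
\[
\sum_j\sigma_jb_j^2\ge\sigma x^2+x\sum_j(\sigma-2\sigma_j)k_j .
\]
At the point $i=0$ of the ray, $Q=3x^2/2$. By Lemma \ref{lem:val} there is thus an absolute constant $C$ with
\begin{equation}\label{eq:cone}
\widetilde Q\ge(3+\alpha_1+\alpha_2)x^2+(\alpha_2-\alpha_1-C)k_1x+(\alpha_1-C)(k_2+k_3)x .
\end{equation}
Enlarging $C$, the valuation of the term is at least
\[
h(x)+(\min\beta_1+\min\beta_2-C)x+(\alpha_2-\alpha_1-C)k_1x+(\alpha_1-C)(k_2+k_3)x-O(1+k_1+k_2+k_3).
\]
Only the constant in the last term depends on $K_1$ and $K_2$. Take $c_0=2C+2$. If $k_2+k_3\ge1$ and $x$ is large, we get the required bound. Finally, \eqref{eq:cone} allows us to apply Lemma \ref{lem:twist}, which gives the bound for the states which are not top once $r$ is large.
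\end{proof}

\section{Rounding and summation}\label{sec:sum}

\subsection{Rounding}
For a modulus $P$ and an integer $c$, let $\delta_{c,P}(x)$ be the least integer $\delta\ge0$ with $x+\delta\equiv c\pmod P$.

\begin{proposition}\label{prop:round}
Let $\delta=\delta_{c,P}(x)$, let $\lambda\in\Lambda$, and let $F$ be realizable. Then the models
\[
q^{\lambda(x+\delta)},\qquad q^{\lambda(x-\delta)},\qquad w(\delta)^{-1},\qquad F(x+\delta)
\]
are realizable.
\end{proposition}

\begin{proof}
For $j=1,2$ let $\lambda_j=\kappa_jx(x+1)+2\ell_jx$, and put
\[
X_c(x)=w(\delta)\,q^{\lambda_1(x-\delta)+\lambda_2(x+\delta)} .
\]
We apply Proposition \ref{prop:tet} to $F_1=q^{\lambda_1}$ and $F_2=Uq^{\lambda_2}SF$, where $S$ is the selector of Lemma \ref{lem:selector}. The parameters are chosen in the following order.

First take $\kappa_2-\kappa_1$ so large that $D=\alpha_2-\alpha_1$ satisfies $D\ge c_0$ and $2DP>\osc F$. Next take $B>2DP+\osc F$. These choices ensure that $I(x)=\{\delta\}$. Then take $\kappa_1\ge c_0+B+\osc F$, keeping the difference fixed. Last, take $\ell_1,\ell_2$ so large that $F_1$ and $F_2$ are models of knots. We conclude that $X_c(x)F(x+\delta)$ is realizable.

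Each parameter only had to be large in terms of the earlier ones. So we may choose $\lambda_1,\lambda_2$ which work for both $F$ and $1$, for all classes $c$, and which still work when any one of $\kappa_1,\kappa_2,\ell_1,\ell_2$ is increased by $1$.

As $c$ runs through the classes modulo $P$, the number $\delta_{c,P}(x)$ runs through $0,\dots,P-1$. Hence
\[
\prod_cX_c(x)=\prod_{i=0}^{P-1}w(i)\,q^{\lambda_1(x-i)+\lambda_2(x+i)},
\]
which is of the form $Uq^{\lambda(x)}$ with $U\in\uU$ and $\lambda\in\Lambda$. It follows that $X_c^{-1}$ is realizable, and hence so is $F(x+\delta)$.

Dividing two versions of $X_c$, in either order, realizes $q^{\lambda(x\pm\delta)}$ for $\lambda=\pm x(x+1)$ and $\lambda=\pm2x$. These generate $\Lambda$ as a monoid. Finally, $w(\delta)^{-1}=X_c^{-1}q^{\lambda_1(x-\delta)}q^{\lambda_2(x+\delta)}$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $g(x)$ be one of $q^{2P}$, $q^{-2P}$ and $q^{2Px+P^2+P}$. The model which equals $g(x)$ on the class of $c$ modulo $P$, and $1$ elsewhere, is realizable.
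\end{corollary}

\begin{proof}
Let $y=x+\delta_{c,P}(x)$ and $y'=x+\delta_{c-1,P}(x)+1$. If $x\equiv c$, then $y=x$ and $y'=x+P$; otherwise $y=y'$. Now take $q^{\lambda(y')-\lambda(y)}$ for $\lambda=\pm2x$ and $\lambda=x(x+1)$.
\end{proof}

\subsection{Summation}

\begin{proposition}\label{prop:sum}
Let $F=(0,\beta,\Phi)$ be realizable and let $P$ be a modulus. Suppose that $\beta(-i)\ge0$ for $0\le i<P$, with equality exactly on a nonempty set $I$. Then some knot has a model whose profile at $x=0$ is
\[
U\sum_{i\in I}\Phi(-i),\qquad\text{with }U\in\vV .
\]
\end{proposition}

\begin{proof}
Let $\delta=\delta_{0,P}(x)$. Choose an integer $D\ge c_0$ with $2DP+\min\beta>0$. For an integer $\kappa$, put
\[
\widetilde F(x)=F(x)\,w(\delta)^{-1}\,q^{-2(\kappa+D)\delta^2-D(2x\delta+\delta^2+\delta)} .
\]
This is realizable by Proposition \ref{prop:round}, since for $\lambda=x(x+1)$ we have
\[
2\delta^2=\lambda(x+\delta)+\lambda(x-\delta)-2\lambda(x),\qquad 2x\delta+\delta^2+\delta=\lambda(x+\delta)-\lambda(x).
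\]
The slope of $\widetilde F$ is zero, and its oscillation does not depend on $\kappa$. We may therefore choose $\kappa\ge c_0+\osc\widetilde F$. Let
\[
\lambda_1=\kappa x(x+1)+2\ell x,\qquad\lambda_2=(\kappa+D)x(x+1)+2\ell x,
\]
with $\ell$ so large that $F_1=Uq^{\lambda_1}\widetilde F$ and $F_2=q^{\lambda_2}$ are models of knots, for some $U\in\vV$.

Apply Proposition \ref{prop:tet}, and let $x$ be divisible by all the periods involved. Then $\delta_{0,P}(x-i)$ is the remainder of $i$ modulo $P$. Up to a constant,
\[
\mu_x(i)=\beta(-i)+2DP\lfloor i/P\rfloor,
\]
so $I(x)=I$. For $0\le i<P$ we have
\begin{align*}
\lambda_1(x-i)+\lambda_2(x+i)-\lambda_1(x)-\lambda_2(x)&=2\kappa i^2+D(2xi+i^2+i)\\
&=2(\kappa+D)i^2+D\left(2(x-i)i+i^2+i\right).
\end{align*}
Consequently $w(i)F_1(x-i)F_2(x+i)=Uq^{\lambda_1(x)+\lambda_2(x)}\Phi(-i)$ for every $i\in I$.
\end{proof}

\section{Products}\label{sec:prod}

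Let $\tT$ be the set of series $\Psi$ such that $U\Psi$ is a tail of a knot for some $U\in\uU$. It contains $\uU$, and connected sum shows that it is closed under multiplication. Theorem \ref{thm:main} asserts that $\tT$ contains every product with even periodic exponents.

\subsection{Triple products}

\begin{lemma}\label{lem:triple}
For $0<j<d$, the triple product $f_{j,d}$ of \eqref{eq:jacobi} lies in $\tT$.
\end{lemma}

\begin{proof}
If $d$ is odd, use \eqref{eq:theta0} with $s=d-1$, $t=1$ and $s+2\ell\equiv j\pmod d$, along the multiples of $d$.

If $d$ is even, use \eqref{eq:theta} with $s=3d$, $t=d$, and $5d+2j$ in place of $j$. The sum there becomes
\[
\vartheta(x)=\sum_{n\equiv x\ (2)}q^{\frac d2\left(n-\frac12+\frac jd\right)^2}.
\]
The polynomial $\frac12(3dx^2+(5d+2j)x)$ has integer coefficients. Since $s$ and $t$ are even, $r$ may have either parity, and for one of the two the nonconstant part of the exponent lies in $\Lambda$. So $\vartheta$ is realizable in setting (I). Apply Proposition \ref{prop:sum} to $\chi(x-1)\vartheta(x)$, with $P=3$. The resulting sum is $\vartheta(1)-\vartheta(0)$, which is a signed monomial times $f_{j,d}$.
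\end{proof}

\begin{corollary}\label{cor:two}
Every $E_n$ lies in $\tT$. If $E_n^{-1}\in\tT$, then $E_{2n}^{-1}\in\tT$. In particular $\uU'\subset\tT$.
\end{corollary}

\begin{proof}
We have $E_n=f_{n,3n}$ and $E_{2n}^{-1}=f_{n,2n}E_n^{-2}$.
\end{proof}

We are now free to use setting (II): if $U\Psi$ is a tail for some $U\in\uU'$, then $\Psi=U^{-1}\cdot U\Psi$ lies in $\tT$.

\subsection{Removing the eta factor}
Write $g_{j,d}=f_{j,d}/E_d=(q^j,q^{d-j};q^d)_\infty$.

\begin{lemma}\label{lem:odd}
If $d$ is odd and $0<j<d$, then $g_{j,d}\in\tT$.
\end{lemma}

\begin{proof}
We first express $E^dg_{j,d}$ as a polynomial in theta functions. Adding $d$ to $j$ changes $g_{j,d}$ by a signed monomial, so we may instead assume that $j$ is even, $j\ge d(d-1)$ and $d\nmid j$. Put
\[
z=\frac jd-\frac d2,\qquad\vartheta_u=\sum_{n\equiv u\ (d)}(-1)^nq^{(n+z)^2/2}.
\]
Let $\zeta$ be a primitive $d$-th root of unity. The triple product gives the classical identity
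\[
\prod_{k=1}^d\ \sum_{n\in\ZZ}(-1)^n\zeta^{kn}y^nq^{n(n-1)/2}=E^d\,(y^d,q^d/y^d;q^d)_\infty .
\]
Only powers of $y^d$ occur on the right, so on the left we may discard the terms in which the sum of the indices is not divisible by $d$. Set $y=q^{z+1/2}$, so that $y^d=q^{j-d(d-1)/2}$. Then apply to the coefficients an additive map $\ZZ[\zeta]\to\ZZ$ which fixes $1$. We obtain integers $c(u)$ such that
\begin{equation}\label{eq:norm}
\sum_{\substack{u\in(\ZZ/d)^d\\u_1+\dots+u_d=0}}c(u)\,\vartheta_{u_1}\cdots\vartheta_{u_d}=\pm q^\gamma E^dg_{j,d}.
\end{equation}

Next we build a realizable model which takes the terms of \eqref{eq:norm} as values. Let $H$ be a power of $2$ larger than $d$ and all the $|c(u)|$, and put $P=H^{d+2}$. By \eqref{eq:theta} with $s=d(d-1)$ and $t=d$, the model $q^{\rho x}\vartheta_{-2x}$ is realizable for every $\rho\in 2j/d+2\ZZ$. As $d$ is odd, we can choose $\rho$ so that $d\rho\in2P\ZZ$. Write $\delta_k=\delta_{0,H^k}(x)$. By Proposition \ref{prop:round}, and because $d\rho x\in\Lambda$, the periodic function
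\[
\Phi(x)=q^{\rho(\delta_1+\dots+\delta_d)}\,\chi(x+\delta_{d+1})\prod_{k=1}^d\vartheta_{-2(x+\delta_k)}
\]
is realizable in setting (II), as a model with $\alpha=\beta=0$.

At $x=-i$ we have $x+\delta_k=-H^k\lfloor i/H^k\rfloor$. Expand $0\le i<P$ in base $H$, with digits $i_0,\dots,i_{d+1}$. The digit $i_{d+1}$ can be chosen to give the factor $\chi$ either sign. The digits $i_d,\dots,i_1$ can then be chosen in turn to give the indices $u_k=2H^k\lfloor i/H^k\rfloor$ any values modulo $d$. The digit $i_0$ affects neither. So there is a set $I\subset\{0,\dots,P-1\}$ consisting, for each $u$ in \eqref{eq:norm}, of exactly $|c(u)|$ numbers with indices $u$ and with the sign of $c(u)$.

For $i\in I$ and $x=-i$ we have
\[
2(\delta_1+\dots+\delta_d)=2di-(u_1+\dots+u_d)\equiv0\pmod d .
\]
Thus $\rho(\delta_1+\dots+\delta_d)$ is a multiple of $2P$. Using the factors $q^{\pm2P}$ of Corollary \ref{cor:class}, we remove this power of $q$ on the class of $-i$, for each $i\in I$. Using the third factor, we make $\beta(-i)$ positive for each $i\notin I$. Now Proposition \ref{prop:sum} gives a knot whose profile at zero is an element of $\uU'$ times the left hand side of \eqref{eq:norm}.
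\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For odd $d$ we have $E_d^{-1}=E^{-1}\prod_{0<j<d/2}g_{j,d}$, which lies in $\tT$ by Lemma \ref{lem:odd}. By Corollary \ref{cor:two}, $E_d^{\pm1}\in\tT$ for every $d$. Lemma \ref{lem:triple} now gives $g_{j,d}\in\tT$ for all $0<j<d$. The identity
\[
\prod_{0<j<d}g_{j,d}=(E/E_d)^2
\]
shows that $g_{j,d}^{-1}\in\tT$ as well. Finally, if $e$ is even and has period $d$, then
\[
\prod_{n\ge1}(1-q^n)^{e(n)}=E_d^{\,e(0)}\prod_{0<j<d}g_{j,2d}^{\,e(j)}\in\tT .\qedhere
\]
\end{proof}

\end{document}
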